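\documentclass[prd,aps,preprint,floatfix,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\sc Resonant Annihilation of D-Matter}\\[0.3in]
{\bf Abstract}
\end{center}

The stable D-particle of Type I string theory is the prototype of D-matter.
Its annihilation has been estimated from the dual heterotic string, with the
conclusion that it behaves like an ordinary wimp up to a form factor of order
one. We calculate the annihilation cross section in the same dual description,
exactly in $\alpha'$ and with all spins and charges included, and find a
different behavior. Two slow particles fuse into a string state that lies
exactly at their threshold. At tree level this gives
$\sigma v\simeq 201.15\,\alpha_D^2/(m^2v^4)$ in four dimensions for final states
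without internal momentum or winding. The resonance decays almost entirely
into a massless quantum of energy $m/4$ and an excited string. We also obtain
the cross section into two massless states at all energies. At threshold it is
only $4.0\times10^{-4}\,\alpha_D^2/m^2$. Under the usual freeze-out assumptions,
the relic abundance scales as $m^2/\alpha_D$ instead of $m^2/\alpha_D^2$.

\newpage

\section{Introduction}

D-branes with all their spatial directions wrapped on a compact space appear
as particles in four dimensions. Shiu and Wang \cite{SW} called these states
D-matter and proposed the lightest one as a dark matter candidate. Their main
observation was that it can interact perturbatively in spite of its
non-perturbative origin. Their central example is the stable non-BPS
D-particle of Type I theory, which is dual to the lightest $SO(32)$ spinor of
the heterotic string \cite{Sen,PW}.

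The abundance and the indirect signals of such a particle depend on its
annihilation cross section. Annihilation takes place above the string scale, so
it cannot be obtained from a low energy action. Ref.~\cite{SW} therefore
evaluated one term of the heterotic amplitude for annihilation into two
gauginos. The string poles of that term were noted there, but the corrections
were judged to be of order one, and the wimp estimate
$\sigma v\sim\alpha_D^2/m^2$ was adopted. The long range forces of this particle
\cite{Gallot} and its one-loop mass \cite{SenMass} are known. To our knowledge,
its annihilation cross section has not been calculated.

In this paper, we calculate it in the weakly coupled heterotic description.
The dominant process at low velocity turns out to have an excited string in the
final state. It exceeds the wimp estimate by a factor of about $200/v^4$, and we
determine the coefficient exactly. The channel with two massless final states
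is smaller than the wimp estimate by more than three orders of magnitude.

We use several known techniques. Absorption cross sections were extracted from
forward amplitudes of the bosonic string in \cite{FKN}, where their independence
of the polarizations was found. Forward residues for massive heterotic states
also appear in \cite{Color}. Massless emission from a given or an averaged
string state was studied by operator methods in \cite{AR,CIR,KM}. Spin sums over
pairs of massive levels were obtained from one-loop cuts of Type I and Type II
amplitudes in \cite{EM}. In field theory, a resonance near threshold is known to
change the relic abundance \cite{GS,IMY}, and one occurs naturally for
Kaluza-Klein dark matter \cite{KMSS}. The new step here is to identify the string
state produced at threshold and to sum over its decays. The cross sections
(\ref{main}) and (\ref{massless}) are our main results.

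This paper is organized as follows. Section \ref{properties} presents the fusion
and annihilation cross sections. Section \ref{pheno} gives their consequences for
dark matter, and Section \ref{conclusion} discusses their range of validity. The
worldsheet calculations are in two appendices.

\section{Properties of D-matter}\label{properties}

\subsection{Mass and Stability of D-matter}

Consider the $SO(32)$ heterotic string on $T^6$ without Wilson lines. The state
$D$ dual to the D-particle has $m^2=4/\alpha'$ and carries no momentum or winding
on the torus. Its left-moving part is one of the $2^{15}$ lattice states
$K=(\pm\frac12,\dots,\pm\frac12)$ with an even number of plus signs. Its
right-moving part is one of the 256 states in the
${\bf 44}+{\bf 84}+{\bf 128}$ of $SO(9)$. No state in the spinor conjugacy class
is lighter, so $D$ is stable. By annihilation we mean a process that leaves no
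particle in this class.

We measure the momenta $k$ and the invariants $s,t,u$ in units of $m$, so a state
at level $N$ has squared mass $N$. The worldsheet momentum is $p=\sqrt2\,k$, with
$X(z)X(0)\sim-\ln z$ in each chiral sector. The couplings are related by
$g^2=\kappa^2m^2\equiv4\pi\alpha_D$, where $\kappa^2=8\pi G_N$ \cite{Gallot}. For
unit-normalized vertex operators the sphere amplitude is \cite{Polchinski}
\begin{equation}\label{sphere}
{\cal M}=\frac{g^2}{\pi}\int d^2y\,\langle4|V_3(1)V_2(y,\bar y)|1\rangle ,
\qquad d^2y=d\,{\rm Re}\,y\;d\,{\rm Im}\,y .
\end{equation}
The relative velocity in the center of mass frame is $v=2\sqrt{1-4/s}$. Near
threshold $s\simeq4+v^2$, so two particles at rest have exactly the mass of
level four.

\subsection{Fusion of D-matter}

The poles in $s$ come from $y\to0$ in Eq.~(\ref{sphere}):
\begin{equation}\label{pole}
{\cal M}\simeq\frac{g^2}{N-s}\,\langle4|V_3(1)|R\rangle .
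\end{equation}
Here $|R\rangle=|R_R\rangle\otimes|R_L\rangle$, and each factor is obtained by
acting on particle 1 with the zero mode of the chiral vertex operator of
particle 2. Let $W_R$ and $W_L$ be the squared norms of the two factors.

On the left, $W_L$ is the coefficient of $\bar y^{-1}$ in the forward correlator
$\bar y^{K_1\cdot K_2+2-N}(1-\bar y)^{-2}$. With $(x)_+=\max(x,0)$,
\begin{equation}\label{WL}
W_L=(N-2-K_1\cdot K_2)_+ .
\end{equation}

On the right, we use the fact that the zero modes of physical chiral vertex
operators with integral momentum products form a Lie superalgebra with an
invariant bilinear form. Its bosonic elements at zero momentum are the
components of the momentum operator $\hat p$ \cite{Scheithauer}. Invariance of
the form fixes the bracket of the zero mode $V_b$ of a normalized state $b$ with
its adjoint to be $[V_b^\dagger,V_b\}=-p_b\cdot\hat p$. Therefore
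\begin{equation}\label{WR}
W_R=\|V_b|a\rangle\|^2=N-2\pm\|V_b^\dagger|a\rangle\|^2 ,
\end{equation}
where the sign depends on the statistics of $b$. The state $V_b^\dagger|a\rangle$
has squared mass $4-N$. For $N\geq5$ the GSO projection leaves no such physical
state, and $W_R=N-2$. The same holds for $N=4$ if $a$ and $b$ are orthogonal
bosons. In that case $V_b^\dagger|a\rangle$ is a bracket of states with opposite
momenta, which is proportional to $\langle b|a\rangle$.

The optical theorem now gives the total cross section at order $g^2$ for $s>4$:
\begin{equation}\label{fusion}
\sigma_{\rm fus}=\frac{4\pi^2\alpha_D}{m^2}\sum_{N\geq5}
\frac{(N-2)\,(N-2-K_1\cdot K_2)_+}{\sqrt{N(N-4)}}\;\delta(s-N).
\end{equation}
This is independent of the spins, and is the heterotic counterpart of the
absorption formula of \cite{FKN}. Slow particles cannot reach these levels, so
we turn to $N=4$.

\subsection{Annihilation of D-matter at Threshold}

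The level four state can decay into a massless quantum of energy $nm/4$ and a
string at level $4-n$, where $n=1,\dots,4$. Among states without internal
momentum or winding, these are the only two-body channels whose phase space
stays open as $v\to0$. Neither product can be a spinor, because there are no
massless spinors and the conjugacy class is conserved. Both products are also
too light to decay into a pair of spinors. These processes are therefore true
annihilations.

Choose a light-cone frame adapted to the emitted quantum. The zero mode of its
vertex operator is then a product of DDF oscillators with mode number $n$
\cite{DDF,GSW,AR}. The right-moving factor is $A^i_n$ or $\sqrt n\,S^a_n$. The
left-moving factor is a transverse oscillator $a^i_n$ or a gauge current
$J^a_n$. The sum over the recoiling string follows from completeness, and
Eq.~(\ref{pole}) gives
\begin{equation}\label{sumf}
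\sum_{\rm final}|{\cal M}|^2\simeq\frac{g^4}{v^4}\,
\langle R_R|{\cal R}_n|R_R\rangle\,\langle R_L|{\cal L}_n|R_L\rangle ,
\end{equation}
where
\begin{equation}
{\cal R}_n=A^i_{-n}A^i_n+nS^a_{-n}S^a_n ,\qquad
{\cal L}_n=\sum_{i=1}^{8}a^i_{-n}a^i_n+\sum_{a=1}^{496}J^a_{-n}J^a_n .
\end{equation}
The currents have the same central term as the oscillators, so the roots have
squared length two.

Let $2r_n$ and $l_n$ be the two expectation values in Eq.~(\ref{sumf}), averaged
over the initial spins and charges. The averages do not depend on the direction
of emission. In Appendix \ref{appA} we show that
\begin{equation}\label{rl}
(r_1,r_2,r_3,r_4)=\Big(\frac{45}{16},\,1,\,\frac3{16},\,0\Big),\qquad
(l_1,l_2,l_3,l_4)=\Big(\frac{6109711539}{2^{26}},\,0,\,
\frac{13627011}{2^{27}},\,0\Big).
\end{equation}
Thus $l_1\simeq91.042$ and $l_3\simeq0.10153$. The two-body phase space is
$n/32\pi$ and the flux factor in $\sigma v$ is $1/4m^2$. We arrive at
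\begin{equation}\label{main}
\boxed{\;\sigma v=\frac{\pi\alpha_D^2}{4m^2v^4}\sum_n n\,r_nl_n\,[1+O(v)]
\simeq201.15\,\frac{\alpha_D^2}{m^2v^4}\;}
\end{equation}
Channels whose phase space closes at threshold are part of the $O(v)$
correction.

The coefficient does not depend on the moduli of the torus. If final states with
internal momentum or winding are light enough, they add a non-negative amount to
it. Eq.~(\ref{main}) is then a lower bound on the total tree-level rate. Since the
resonance has a width and a mass shift of order $\alpha_Dm$, the $v^{-4}$ law
holds for $\alpha_D\ll v^2\ll1$. We treat lower velocities in Section \ref{pheno}.

\subsection{Annihilation into Massless States}

The channel $n=4$ is absent from Eq.~(\ref{main}). This explains why the
enhancement cannot be seen in the process studied in \cite{SW}. We can calculate
that process at any energy. For scattering angle $\theta$, define
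\begin{equation}
\hat t=t-1,\qquad \hat u=u-1,\qquad
\mu=\frac{\hat t\hat u}{s}=1+\frac{s-4}{4}\sin^2\theta ,
\end{equation}
so that $s+\hat t+\hat u=0$. Average over all initial states, and sum over all
pairs from the ten-dimensional gauge and gravity multiplets. The result, derived
in Appendix \ref{appB}, is
\begin{equation}\label{massless}
\sigma_0v=\frac{\pi\alpha_D^2\,s^3}{2^{21}m^2}\int_{-1}^1\frac{d\cos\theta}{2}\;
\frac{F^2\rho\,\Lambda}{\mu^2},
\end{equation}
with
\begin{align}
F&=\frac{\Gamma(1-s)\Gamma(1-\hat t)\Gamma(1-\hat u)}
{\Gamma(1+s)\Gamma(1+\hat t)\Gamma(1+\hat u)},\qquad
\rho=1+\frac{\mu}{s\mu-s+1},\label{Frho}\\
\Lambda&=C^2-\frac{7440\,\mu}{s}-\frac{2\mu C}{1+s}+\frac{504\,\mu^2}{(1+s)^2},
\qquad C=122+2\mu .\label{Lambda}
\end{align}

The form factor $F$ tends to one when its arguments are small. Near threshold,
however, $\hat t,\hat u\simeq-2\pm v\cos\theta$. The pole
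$\Gamma(1-s)\simeq1/6v^2$ is then cancelled by
$1/[\Gamma(1+\hat t)\Gamma(1+\hat u)]\simeq-v^2\cos^2\theta$. The other factors give
$4/24$, and so
\begin{equation}
F\to-\frac{\cos^2\theta}{36}.
\end{equation}
The angular average of $F^2$ is $1/6480$. Using $\mu=1$, $\rho=2$ and
$\Lambda=13486.56$, we find
\begin{equation}\label{massless0}
\sigma_0v\to3.99\times10^{-4}\,\frac{\alpha_D^2}{m^2}.
\end{equation}
Table \ref{compare} compares our results with the earlier estimate.

\begin{table}[h]
\begin{tabular}{|c|c|c|}
\hline
 & Estimate of \cite{SW} & Present calculation\\
\hline
Leading final state & two massless states & massless $+$ level three\\
$\sigma v$ for $\alpha_D\ll v^2\ll1$ & $\sim\alpha_D^2/m^2$ &
 $201.15\,\alpha_D^2/(m^2v^4)$\\
$\sigma v$ into massless pairs & $\sim\alpha_D^2/m^2$ &
 $3.99\times10^{-4}\,\alpha_D^2/m^2$\\
Freeze-out abundance & $\propto m^2/\alpha_D^2$ & $\propto m^2/\alpha_D$\\
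\hline
\end{tabular}
\caption{Annihilation of slow D-matter in the heterotic description.}
\label{compare}
\end{table}

\section{Phenomenology of D-matter}\label{pheno}

The cross sections above are results of string perturbation theory. In this
section we combine them with the standard assumptions of a relic calculation,
namely a Maxwell velocity distribution and a radiation dominated universe.

\subsection{Cold Dark Matter Candidate}

For $v^2\sim\alpha_D$, the one-loop self-energy of the resonance must be resummed.
The denominator $4-s$ becomes $\Sigma-v^2$, where $\Sigma=\delta-i\gamma$ is a
matrix of order $\alpha_D$ on level four. The Hermitian matrix $\delta$ contains
the mass shifts relative to the corrected threshold, and $\gamma\geq0$ contains
the widths. The optical theorem gives
\begin{equation}\label{BW}
\sigma v=\frac{2\pi\alpha_D}{m^2}\,\overline W\;
{\rm Im}\,\Big\langle\frac1{\Sigma-v^2}\Big\rangle_R ,\qquad
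\overline W=2\times\frac{65658}{2^{15}}\simeq4.007 .
\end{equation}
Here $\overline W$ is the average of $W_RW_L$, given in Appendix \ref{appA}, and
$\langle\cdots\rangle_R$ is the normalized average over the states $|R\rangle$.
Decay back into $DD$ is of relative order $v$ and Coulomb corrections are of
relative order $\alpha_D/v$. Both are small in this region. Matching to
Eq.~(\ref{main}) gives $\langle\gamma\rangle_R\simeq8.0\,\alpha_D$, or a mean width of
$4.0\,\alpha_Dm$, from the moduli-independent channels.

Let $x=m/T$. The abundance after freeze-out at $x_f$ is \cite{GS}
\begin{equation}
\Omega_Dh^2\simeq\frac{1.07\times10^9\,{\rm GeV}^{-1}}{\sqrt{g_*}\,M_{Pl}\,J},\qquad
J=\int_{x_f}^\infty\frac{dx}{x^2}\langle\sigma v\rangle
=\int_0^\infty dv\,v\,(\sigma v)\,{\rm erfc}\Big(\frac{v\sqrt{x_f}}2\Big),
\end{equation}
with $M_{Pl}=1.22\times10^{19}$ GeV. For $\alpha_Dx_f\ll1$, the last factor is
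close to one across the resonance. Hence
\begin{equation}\label{J}
J=\frac{\pi\overline W\alpha_D}{m^2}\,\vartheta ,\qquad
\vartheta=\int_0^\infty d\xi\;{\rm Im}\,\Big\langle\frac1{\Sigma-\xi}\Big\rangle_R .
\end{equation}
The higher levels in Eq.~(\ref{fusion}) carry Boltzmann factors
$e^{-(\sqrt N-2)x_f}$, which are below $3\times10^{-3}$ for $x_f=25$. We neglect
them.

We have not calculated $\delta$, so we do not know the value of $\vartheta$. Two of
its properties nevertheless follow from Eq.~(\ref{J}). First, $\vartheta$ is
unchanged by a rescaling of $\Sigma$, so it is independent of $\alpha_D$ at leading
order. Second, $0<\vartheta\leq\pi$. To see this, put $G=(\Sigma-\xi)^{-1}$. The
integrand is $\langle G^\dagger\gamma G\rangle_R\geq0$, and its integral over the
whole real line is at most $\pi$. It is nonzero at large $\xi$ by
Eq.~(\ref{main}).

If $m$ and $\alpha_D$ are treated as independent parameters, as in \cite{SW}, then
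\begin{equation}\label{omega}
\Omega_Dh^2\simeq\frac{7\times10^{-7}}{\vartheta\,\alpha_D}
\Big(\frac{100}{g_*}\Big)^{1/2}\Big(\frac{m}{\rm TeV}\Big)^2 .
\end{equation}
This replaces the estimate $3\times10^{-4}\alpha_D^{-2}(m/{\rm TeV})^2$ of that
work. The mass that gives the observed abundance scales as $\sqrt{\alpha_D}$
instead of $\alpha_D$. The mechanism is the Breit-Wigner enhancement of
\cite{IMY}, with the required mass degeneracy supplied by the string spectrum.

In the heterotic vacuum itself $m=g/\kappa$, so the particle is superheavy unless
$g$ is tiny. It may then never reach equilibrium. By detailed balance, its
thermal production rate per unit volume is $n_{eq}^2\langle\sigma v\rangle$. For
$1\ll x\ll1/\alpha_D$, the thermal average of Eq.~(\ref{BW}) is
\begin{equation}
\langle\sigma v\rangle=\frac{\pi^{3/2}}{2}\,\frac{\overline W\alpha_D\,x^{3/2}}{m^2}\;
{\rm Re}\,\big\langle\sqrt\Sigma\big\rangle_R ,
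\end{equation}
with the principal branch of the square root. Production through level four is
therefore of order $\alpha_D^{3/2}$ instead of $\alpha_D^2$.

\subsection{Excited States and Annihilation Lines}

A wimp that annihilates into two massless particles gives a line at $E=m$. The
channels in Eq.~(\ref{main}) give a different pattern. The main line is at
$E=m/4$, and it is accompanied by a string of mass $\sqrt3\,m$ that decays in a
cascade. A second line at $E=3m/4$ has relative strength
\begin{equation}
\frac{3r_3l_3}{r_1l_1}\simeq2.2\times10^{-4}.
\end{equation}
The lines at $m/2$ and $m$ are absent at order $v^{-4}$. By
Eq.~(\ref{massless0}), the tree-level branching fraction into two massless states
is about $2\times10^{-6}\,v^4$. These ratios apply for $\alpha_D\ll v^2\ll1$. At
lower velocities, one-loop mixing within level four can change them.

\section{Discussions and Conclusion}\label{conclusion}

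We have calculated the annihilation of the heterotic dual of the Type I
D-particle. Its couplings are perturbative, as argued in \cite{SW}, but its
annihilation is not that of a point particle with a form factor of order one.
The leading final state, the velocity dependence and the power of the coupling
in the abundance all change.

The calculation is controlled at weak heterotic coupling, which is also where
the amplitude of \cite{SW} applies. The states are not BPS, so we do not claim
that these formulas persist at weak Type I coupling. The background is also not
realistic. Wilson lines, for example, shift the masses and can move the
resonance away from threshold. Applying Eq.~(\ref{omega}) to a low scale brane
world would be an extrapolation on both counts.

Within the heterotic description, the main remaining quantity is the one-loop
self-energy matrix at level four, which would fix $\vartheta$. The mass shift of $D$
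is known in ten dimensions \cite{SenMass}, and self-energies of excited Type II
states have recently been calculated \cite{BFG,Das}. It would be interesting to
apply these methods to the multiplet identified below.

\appendix

\section{The Threshold State in the Heterotic String Dual}\label{appA}

\subsection{Right-movers}

A massive representation of the sixteen supercharges is the product of a
256-dimensional Clifford module and an $SO(9)$ representation, its Clifford
vacuum. The vacuum at level one is a singlet. At level four it is
\cite[Eq.~(3.19)]{HFT}
\begin{equation}\label{level4}
{\bf 156}+{\bf 36}+{\bf 9}+{\bf 128},
\end{equation}
where the ${\bf 128}$ is the vector-spinor and is the only fermionic term.

For two level one particles at rest, the total supercharges $Q_1+Q_2$
anticommute with $Q_1-Q_2$. The latter generate the Clifford vacuum of the pair,
which is therefore ${\bf 44}+{\bf 84}+{\bf 128}$. Fusion commutes with
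supersymmetry and with $SO(9)$. By Schur's lemma and Eq.~(\ref{level4}), it
vanishes on the ${\bf 44}$ and ${\bf 84}$ and is a multiple of an isometry on the
${\bf 128}$. Thus $W_R=c\,\langle P_{128}\rangle$, where $P_{128}$ is the projector.

The graded exchange of the two particles fixes $Q_1+Q_2$ and reverses $Q_1-Q_2$.
It therefore equals $\pm(1-2P_{128})$. Its expectation value vanishes on a product
of two orthogonal bosons, so $\langle P_{128}\rangle=1/2$ on such a state.
Eq.~(\ref{WR}) gives $W_R=2$ there, and hence $c=4$. Since $P_{128}$ projects onto
half of all initial states, the spin average of $|R_R\rangle\langle R_R|$ is twice
the normalized uniform density matrix on the ${\bf 128}$ multiplet.

It follows that $r_n$ is the mean of ${\cal R}_n$ on this multiplet. At zero
transverse momentum, the light-cone supercharges are proportional to $S_0$ and
to $\sum_nq_n$, with $q_n=\gamma^i(S_{-n}A^i_n+S_nA^i_{-n})$. Each ${\cal R}_n$
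commutes with them. We can thus label the Clifford vacua by the partition of 4
formed by their mode numbers, and count the fermionic ones.

The number of states with $j$ quanta of one mode number is generated by
\begin{equation}
\Big(\frac{1+x}{1-x}\Big)^8=1+16x+128x^2+688x^3+2816x^4+\cdots .
\end{equation}
Including the 16 ground states and dividing by 256 gives the second row below.
\begin{center}
\begin{tabular}{|c|ccccc|}
\hline
Partition & $4$ & $3+1$ & $2+2$ & $2+1+1$ & $1+1+1+1$\\
\hline
Clifford vacua & 1 & 16 & 8 & 128 & 176\\
Fermionic vacua & 0 & 8 & 0 & 64 & 56\\
\hline
\end{tabular}
\end{center}
The third row is obtained as follows.
\begin{itemize}
\item The single vacuum of the partition $4$ is an $SO(8)$ scalar.
\item The sector $2+2$ contains a state of helicity 3. The Clifford module has
maximal helicity 2, so the eight vacua form a vector.
\item If two different mode numbers occur, the combination of the two $q_n$
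orthogonal to their sum anticommutes with all supercharges and has nonzero
square. It pairs bosonic with fermionic vacua.
\item The last entry follows from the total of 128 in Eq.~(\ref{level4}).
\end{itemize}
The eigenvalue of ${\cal R}_n$ is $n$ times the number of parts equal to $n$.
Hence
\begin{equation}
r_1=\frac{8+2\cdot64+4\cdot56}{128}=\frac{45}{16},\quad
r_2=\frac{2\cdot64}{128}=1,\quad r_3=\frac{3\cdot8}{128}=\frac3{16},\quad r_4=0 .
\end{equation}

\subsection{Left-movers}

Let $a_n$ now denote all 24 DDF oscillators, eight transverse and sixteen Cartan.
They are $a_n=\oint\frac{dz}{2\pi i}\,i\partial X\,e^{inq\cdot X}$, where $q$ is null and
$q\cdot(p_1+p_2)=1$. Insert the incoming particles at $z=\pm1$. At threshold
$q\cdot p_1=q\cdot p_2=1/2$, so their contractions with $e^{inq\cdot X}$ give $w^n$, with
$w=(z^2-1)^{1/2}$. The null exponentials have no contractions with each other or
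with the 24 bosons. In overlaps with DDF states we may therefore use
\begin{equation}
a_n=\oint\frac{dz}{2\pi i}\,w^n\,i\partial X(z),
\end{equation}
which is the usual three-string vertex \cite{ADDF,Mandelstam}.

For a polynomial $f$, the integral $\oint\frac{dz}{2\pi i}f\,i\partial X$ acts on the
incoming pair as $f(1)K_1+f(-1)K_2$. The choice $f=w^{2k}$ shows that $a_{2k}$
annihilates the state for $k>0$. Next take $f=z,\ zw^2,\ zw^4$ and expand
$z=w+\frac12w^{-1}-\frac18w^{-3}+\cdots$. With $\Delta=K_1-K_2$, the conditions are
\begin{gather}
a_1+\tfrac12a_{-1}-\tfrac18a_{-3}+\cdots=\Delta,\qquad
a_3+\tfrac12a_1-\tfrac18a_{-1}+\cdots=0,\nonumber\\
a_5+\tfrac12a_3-\tfrac18a_1+\cdots=0 .
\end{gather}
Through oscillator weight five, their solution is
\begin{equation}\label{Psi}
|\Psi\rangle=\exp\Big[\Delta\cdot\big(a_{-1}-\tfrac16a_{-3}+\tfrac3{40}a_{-5}\big)
-\tfrac14a_{-1}\cdot a_{-1}+\tfrac18a_{-1}\cdot a_{-3}\Big]|K_1+K_2\rangle .
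\end{equation}
Write $\Psi_k$ for the part of oscillator weight $k$. Level four requires weight
$\ell=1-K_1\cdot K_2$, with $0\leq\ell\leq5$. Then $d\equiv\Delta^2=6+2\ell$, and for
each $K_1$ there are $\binom{16}{d}$ choices of $K_2$. The two insertions give a factor
$2^{p_1\cdot p_2+K_1\cdot K_2}=2^{-1-\ell}$ and the ghosts give a factor 2. Up to a
sign, $|R_L\rangle=2^{-\ell}|\Psi_\ell\rangle$.

We need $Z_k=\|\Psi_k\|^2$ at fixed $d$. The terms containing only $a_{-1}$ form a
squeezed coherent state, with squared norms $z_k$ given by
\begin{equation}
\sum_kz_kx^k=\Big(1-\frac{x^2}4\Big)^{-12}\exp\frac{d\,x}{1+x/2}.
\end{equation}
The terms with one $a_{-3}$ follow by acting on that state with
$a_{-3}\cdot(\frac18a_{-1}-\frac16\Delta)$. Their squared norms are
\begin{equation}
y_3=\frac d{12},\qquad y_4=\frac{d^2}{12}-\frac d8+\frac98,\qquad
y_5=\frac{d\,z_2}{12}-\frac{2d^2-d}{16}+\frac{75d}{64}.
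\end{equation}
The term with $a_{-5}$ has squared norm $9d/320$. For $\ell=0,\dots,5$ these add up to
\begin{equation}
Z_\ell=1,\quad8,\quad48,\quad255+1,\quad\tfrac{30343}{24}+\tfrac{377}{24},\quad
\tfrac{29959}{5}+\tfrac{607}4+\tfrac9{20}.
\end{equation}
In every case $4^{-\ell}Z_\ell=\ell+1$. This agrees with the independent covariant
result (\ref{WL}) and tests all five coefficients in Eq.~(\ref{Psi}). The average
norm is $2^{-15}\sum_\ell\binom{16}{6+2\ell}(\ell+1)=65658/2^{15}$.

Define $N_n=\|a_n\Psi_\ell\|^2$, summed over the 24 directions. Then
\begin{equation}
N_3=3y_\ell,\qquad N_5=\tfrac94\,\delta_{\ell5},\qquad N_1=\ell Z_\ell-N_3-N_5 .
\end{equation}
Let $\nu_n$ be the contribution of one transverse direction $i$. Since
$\Delta^i=0$, Eq.~(\ref{Psi}) gives
$a^i_1\Psi_\ell=-\frac12a^i_{-1}\Psi_{\ell-2}+\frac18a^i_{-3}\Psi_{\ell-4}$ and
$a^i_3\Psi_\ell=\frac38a^i_{-1}\Psi_{\ell-4}$. Their squared norms are
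\begin{equation}
\nu_1=\tfrac14Z_{\ell-2}+\tfrac7{64}Z_{\ell-4},\qquad\nu_3=\tfrac9{64}Z_{\ell-4},
\end{equation}
with every $Z_k$ evaluated at $d=6+2\ell$. For $\ell=2,3,4,5$ one has
$Z_{\ell-2}=1,12,94,608$.

It remains to include the currents outside the Cartan subalgebra. After the sum
over $K_1$ and $K_2$, the density matrix is $SO(32)$ invariant. All 496 currents
then contribute equally, and their sum is $496/16=31$ times the Cartan sum
$N_n-8\nu_n$. Adding the transverse part $8\nu_n$, we obtain
\begin{equation}
l_n=2^{-15}\sum_\ell\binom{16}{6+2\ell}\lambda_n(\ell),\qquad
\lambda_n=4^{-\ell}(31N_n-240\nu_n).
\end{equation}
This vanishes for even $n$, and $\ell=0$ does not contribute. The remaining terms
are listed in Table \ref{left}. Their sums are the values in Eq.~(\ref{rl}).

\begin{table}[h]
\begin{tabular}{|c|c|cccc|cc|}
\hline
$\ell$ & $\binom{16}{d}$ & $N_1$ & $N_3$ & $\nu_1$ & $\nu_3$ & $\lambda_1$ & $\lambda_3$\\
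\hline
1 & 12870 & 8 & 0 & 0 & 0 & 62 & 0\\
2 & 8008 & 96 & 0 & $1/4$ & 0 & $729/4$ & 0\\
3 & 1820 & 765 & 3 & 3 & 0 & $22995/64$ & $93/64$\\
4 & 120 & $40583/8$ & $377/8$ & $1511/64$ & $9/64$ & $1212743/2048$ & $11417/2048$\\
5 & 1 & $60525/2$ & $1821/4$ & $615/4$ & $9/4$ & $1802475/2048$ & $54291/4096$\\
\hline
\end{tabular}
\caption{Left-moving contributions to the threshold cross section.}\label{left}
\end{table}

\section{Four-Point Amplitudes with Two Massless States}\label{appB}

Place the massive particles at $0$ and $\infty$, and the massless particles 3 and 4
at $1$ and $y$. Each chiral correlator is $y^{-\hat t-1}(1-y)^{-s}$ times a rational
function $f(y)$. Define, by analytic continuation,
\begin{equation}
\av{f}=\frac1{B(-\hat t,1-s)}\int_0^1dy\,y^{-\hat t-1}(1-y)^{-s}f(y).
\end{equation}
The sphere integral factorizes \cite{KLT}, and Eq.~(\ref{sphere}) becomes
\begin{equation}\label{KLT}
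{\cal M}=\frac{g^2F}{\mu}\;{\cal O}\otimes L,\qquad
{\cal O}=\av{f_R},\qquad L=\av{f_L}.
\end{equation}
The averages we need are
\begin{gather}
\eta_+\equiv\av{y}=-\frac{\hat t}{1+\hat u},\qquad
\eta_-\equiv\av{y^{-1}}=-\frac{\hat u}{1+\hat t},\nonumber\\
\av{y/(1-y)}=\frac{\hat t}{s},\qquad \av{y/(1-y)^2}=-\frac{\mu}{1+s}.
\end{gather}

\subsection{Left-movers}

Choose the eight polarizations $\zeta^i$ orthogonal to both $k_3$ and $k_4$. Then
$\zeta^i\cdot i\partial X$ acts as an abelian current with charge $T^i=\zeta^i\cdot p_1$,
and $\sum_i(T^i)^2=2(\mu-1)$. We can combine these with the gauge currents into a
single index $A$ taking 504 values. The current algebra gives
\begin{equation}
f_L^{AB}=T^AT^B+\frac y{1-y}[T^A,T^B]+\frac{y\,\delta^{AB}}{(1-y)^2},
\end{equation}
so that
\begin{equation}
L^{AB}=-\frac{\hat u\,T^AT^B+\hat t\,T^BT^A}{s}-\frac{\mu\,\delta^{AB}}{1+s}.
\end{equation}
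The quadratic Casimirs of the spinor and the adjoint are 124 and 60. Therefore
$T^AT^A=124+2(\mu-1)=C$ and $T^AT^BT^AT^B=C^2-30\cdot124$. It follows that
\begin{equation}
\sum_{A,B}{\rm Tr}\,L^{AB}L^{AB\dagger}=2^{15}\Lambda ,
\end{equation}
with $\Lambda$ given in Eq.~(\ref{Lambda}).

\subsection{Right-movers}

The $16\times16$ right-moving states of two massless particles form one
irreducible representation of the supercharges. By Schur's lemma, the rate
summed over initial spins is the same for each of these 256 states. We may
therefore take both particles to be vectors with the same null polarization
$\epsilon$, normalized by $\epsilon\cdot\epsilon^*=1$ and orthogonal to all momenta.

Regard ${\cal O}$ as an operator on the 256 states at level one. Crossing a
fermion changes the sign of its spin sum. The sum over initial spins for
annihilation is thus the supertrace ${\rm Str}\,{\cal O}{\cal O}^\dagger$, with the
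adjoint taken for real momenta and then continued. This is a rational function
of the invariants, and we evaluate it in light-cone gauge with $p_3^+=p_4^+=0$.
The vertex operator is then \cite{GSW}
\begin{equation}
\big(\epsilon\cdot i\partial X+\tfrac14\,p_i\epsilon_j\,S\gamma^{ij}S\big)e^{ip\cdot X}.
\end{equation}

As in the one-loop four-point amplitude, the supertrace vanishes unless all
eight zero modes $S_0$ occur. Each of the four vertices in
${\cal O}{\cal O}^\dagger$ supplies at most two, so each prefactor reduces to its
zero mode bilinear. In a basis of four complex fermions, the two bilinears in
${\cal O}$ are $c_3\theta^1\theta^2$ and $c_4\theta^3\theta^4$, with
$c_3c_4=p_3\cdot p_4=-s$. The zero modes therefore contribute $s^2$.

Between level one states, the remaining normal ordered exponentials reduce to
\begin{equation}
1-(p_3+yp_4)\cdot\alpha_{-1}\;(p_3+y^{-1}p_4)\cdot\alpha_1 .
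\end{equation}
After the average this is $1-\alpha_{-1}\cdot M\cdot\alpha_1$, where
$M=p_3p_3^T+p_4p_4^T+\eta_-p_3p_4^T+\eta_+p_4p_3^T$. The identity cancels between the
eight states $\alpha^i_{-1}$ and the eight states $S^a_{-1}$. Hence
\begin{align}
{\rm Str}\,{\cal O}{\cal O}^\dagger&=s^2\big({\rm tr}\,MM^T-2\,{\rm tr}\,M\big)
=2s^3\big[s(1+\eta_+\eta_-)+\eta_++\eta_-\big]\nonumber\\
&=4s^4\,\frac{(s+1)\mu-s+1}{s\mu-s+1}=4s^4\rho .
\end{align}
This chiral spin sum is of the type encoded in the cut polynomials of \cite{EM}.

Finally we combine the two sectors. There are $(256\cdot2^{15})^2$ initial states.
The flux, the phase space and the factor $1/2$ for the sum over ordered final
pairs together give $1/(16\pi sm^2)$. Thus
\begin{equation}
\sigma_0v=\frac{g^4}{16\pi sm^2}\int_{-1}^1\frac{d\cos\theta}2\;\frac{F^2}{\mu^2}\;
\frac{256\cdot4s^4\rho}{256^2}\;\frac{2^{15}\Lambda}{2^{30}},
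\end{equation}
which is Eq.~(\ref{massless}).

\end{document}
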